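\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{const}[thm]{Construction}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\res}{res}

\begin{document}
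\title{Quadrics through a general scroll via degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quadrics that contain the scroll defined by a general vector bundle $E$ of rank $n$ and degree $d$ on a general curve of genus $g$. When $g\geq 46$, we prove that $\Sym^2H^0(E)\to H^0(\Sym^2E)$ has maximal rank for every $n$ and every $d$. In particular, the scroll is projectively normal if and only if $c=d-ng$ is positive and $c(c-1)\geq gn(n+1)$. In smaller genus we prove maximal rank for all but at most $n-1$ values of $d$, and we show that exceptions occur in genus two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Counting the hypersurfaces of a given degree through a projective variety is one of the oldest problems in projective geometry. For a general curve in a general embedding, the answer is given by the {\it maximal rank theorem} of Larson \cite{La}. The first varieties of higher dimension for which the same question arises are {\it scrolls}, that is, the images of projective bundles $\PP(E)$ over a curve $C$ under their tautological linear systems. The quadrics through such a scroll form the kernel of the multiplication map
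\begin{equation}\label{eq:nu}
\nu_E\colon \Sym^2H^0(C,E)\longrightarrow H^0(C,\Sym^2E).
\end{equation}
When $E$ is nonspecial, this one map also decides whether the scroll is projectively normal. The problem we consider is whether $\nu_E$ has maximal rank when $C$ and $E$ are general.

\medskip
In rank one the answer is affirmative. Ballico and Ellia \cite{BE} treated nonspecial line bundles, and the case of quadrics was settled for all linear series by Ballico \cite{Ba2} and by Jensen and Payne \cite{JP}. In higher rank, Butler \cite{Bu} proved that $\nu_E$ is surjective for every semistable bundle of slope greater than $2g$. Calabri, Ciliberto, Flamini and Miranda \cite{CCFM} studied nonspecial surface scrolls with general moduli, and Ballico \cite{Ba1} studied the injectivity of multiplication maps of general stable bundles. Buttinelli \cite[Proposition 5.12]{Bt} deduced from \cite{BE} a criterion for the projective normality of general Ulrich bundles. In terms of the slope it reads
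\[
\mu(E)\geq g+\tfrac12\big(1+\sqrt{8g+1}\big),
\]
and it is sharp in rank one. One cannot improve this bound by specializing $E$ to a direct sum of nonspecial line bundles, since each summand would have to satisfy it.

\medskip
Our aim is to compute the rank of $\nu_E$ exactly. Let $C$ be a general curve of genus $g\geq 46$, and let $E$ be a general stable bundle of rank $n$ and degree $ng+c$, with $c\geq1$. We prove in Theorem~\ref{thm:main} that, for {\it all} $n$ and $c$,
\begin{equation}\label{eq:expected}
\dim\ker\nu_E=\max\bigg\{0,\binom c2-g\binom{n+1}2\bigg\}.
\end{equation}
This says precisely that $\nu_E$ has maximal rank. It follows that the scroll is projectively normal if and only if $c(c-1)\geq gn(n+1)$. The critical slope is therefore about $g+\sqrt{g(n+1)/n}$, and it decreases to $g+\sqrt g$ as the rank grows. Some hypothesis on the genus is necessary, since \eqref{eq:expected} can fail when $g=2$. For $3\leq g\leq45$ our result is incomplete: it leaves at most $n-1$ values of $c$ undecided in each rank $n$.

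\medskip
The proof proceeds by a sequence of degenerations. We first specialize $C$ to a rational curve with $g$ nodes, and let the gluing maps of $E$ tend to zero. This yields an interpolation problem for skew-symmetric tensors, in which each node imposes $\binom{n+1}2$ conditions. A version of the {\it m\'ethode d'Horace} of Hirschowitz and Alexander \cite{Hi,AH} then cuts the space of tensors into {\it rows}, and each node may distribute its conditions over $n$ consecutive rows according to a permutation of $1,\dots,n$. Dumnicki and Jarnicki \cite{DJ} use similar bookkeeping for fat points in the plane. There the permutation is dictated by the rows, whereas here we may choose it.

\medskip
The difficulty is that no condition may be wasted, even when $n$ is much larger than $g$. We overcome it by showing that two or more nodes acting together can realize {\it every} distribution with the correct total that is not too uneven. This follows by combining a theorem of M.~Hall on finite abelian groups \cite{Ha} with the fact that an unbalanced vector bundle on $\PP^1$ deforms to a more balanced one.

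\subsection{Roadmap}
In Section~\ref{sec:basic} we fix notation and state the interpolation problem. Theorem~\ref{thm:smoothing} in Section~\ref{sec:smoothing} shows that solving it suffices to prove \eqref{eq:expected}. Section~\ref{sec:rows} introduces row systems and {\it loads}, which are the distributions of conditions that a collection of nodes can realize. Its main result, Theorem~\ref{thm:loads}, is a numerical criterion for being a load.

\medskip
In Section~\ref{sec:comb} we fill the rows with loads, first when $c\equiv1\pmod n$ and then in general. We draw the geometric conclusions in Section~\ref{sec:main}. Finally, in Section~\ref{sec:pathology} we exhibit exceptions in genus two.

\section{Basic definitions}\label{sec:basic}
We work over $\CC$. Throughout, the rank $n\geq1$ is fixed, and we set
\[
T:=\binom{n+1}2.
\]
We write $\Ss$ for the $T$-dimensional space of symmetric $n\times n$ matrices, and $\sym(M):=M+M^\top$ for any $n\times n$ matrix $M$.

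\begin{lem}\label{lem:count}
Let $E$ be a stable bundle of rank $n$ and degree $ng+c$ on a smooth curve of genus $g\geq2$, with $c\geq1$ and $h^1(E)=0$. Then
\[
\dim\Sym^2H^0(E)-h^0(\Sym^2E)=\binom c2-gT.
\]
\end{lem}

\begin{proof}
We have $h^0(E)=n+c$, so the first term is $\binom c2+(n+1)c+T$. The bundle $\Sym^2E$ is semistable of rank $T$ and degree $(n+1)(ng+c)$. Its slope exceeds $2g$, so it is nonspecial, and $h^0(\Sym^2E)=(n+1)c+(g+1)T$.
\end{proof}

\begin{nt}\label{nt:basis}
Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of column vectors of $\CC^n$. For $k\geq0$ and $1\leq p\leq n$, set
\[
v_{kn+p}:=z^k\mathbf e_p\in\CC[z]^n.
\]
Let $V_h$ denote the span of $v_1,\dots,v_h$. We identify a tensor $Q=\sum q_{jl}\,v_j\otimes v_l$ with the matrix of polynomials
\[
Q(x,y)=\sum q_{jl}\,v_j(x)v_l(y)^\top.
\]
We regard $\Sym^2V_h$ and $\bigwedge^2V_h$ as the subspaces of $V_h\otimes V_h$ on which $Q(y,x)^\top$ equals $Q(x,y)$ and $-Q(x,y)$, respectively.
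\end{nt}

\begin{defn}\label{defn:good}
Let $c\geq1$ and $g\geq0$. Given points $x_i,y_i\in\CC$ and $n\times n$ matrices $A_i$ for $1\leq i\leq g$, define
\[
\Phi\colon{\textstyle\bigwedge^2}V_c\longrightarrow\Ss^{\oplus g},\qquad Q\longmapsto\big(\sym(A_iQ(x_i,y_i))\big)_{1\leq i\leq g}.
\]
The pair $(c,g)$ is {\it good} if $\Phi$ has maximal rank for some choice of the $x_i$, $y_i$ and $A_i$.
\end{defn}

Maximal rank is an open condition on the affine space of all choices. So if $(c,g)$ is good, we may take the $2g$ points distinct and the matrices invertible.

\begin{rem}\label{rem:monotone}
If the general $\Phi$ is surjective for $(c,g)$, then it is surjective for $(c',g')$ whenever $c'\geq c$ and $g'\leq g$. If it is injective for $(c,g)$, then it is injective whenever $c'\leq c$ and $g'\geq g$. Both statements follow from the inclusions $V_c\subset V_{c+1}$.
\end{rem}

\section{A smoothing theorem}\label{sec:smoothing}
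In this section we show that $\ker\Phi$ bounds the space of quadrics through a general scroll. Recall that the moduli stack of pairs $(C,E)$, with $C$ smooth of genus $g\geq2$ and $E$ of given rank and degree, is irreducible, and that the pairs with $E$ stable form a dense open substack.

\begin{thm}\label{thm:smoothing}
Suppose that $g\geq2$ and that $(c,g)$ is good. Then a general bundle $E$ of rank $n$ and degree $ng+c$ on a general curve of genus $g$ satisfies $h^1(E)=0$ and \eqref{eq:expected}.
\end{thm}

\begin{proof}
Choose distinct points $x_i,y_i$ and invertible matrices $A_i$ for which $\Phi$ has maximal rank. Let $C_0$ be the nodal curve obtained from $\PP^1$ by identifying $x_i$ with $y_i$ for every $i$.

Let $r_p$ be the number of indices $1\leq j\leq c$ with $j\equiv p\pmod n$, and let $F=\bigoplus_{p=1}^n\cO_{\PP^1}(r_p\cdot\infty)$. Then $F$ has degree $c$, and
\[
H^0(F)=V_{c+n},\qquad H^0(F(-\infty))=V_c.
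\]
The sections of $F(y_1+\dots+y_g)$ are the vector-valued functions
\[
\sigma=f+\sum_{i=1}^g\frac{b_i}{z-y_i},\qquad f\in V_{c+n},\quad b_i\in\CC^n.
\]
For $\ep\neq0$, the gluing conditions $b_i=\ep A_i\sigma(x_i)$ define a vector bundle $E_\ep$ of degree $ng+c$ on $C_0$. When $\ep$ is small, these conditions determine the $b_i$ uniquely in terms of $f$. The sections of $E_\ep$ are then the functions
\[
\sigma_f=f+\ep\sum_{i=1}^g\frac{A_if(x_i)}{z-y_i}+O(\ep^2),\qquad f\in V_{c+n}.
\]
In particular $h^0(E_\ep)=c+n=\chi(E_\ep)$, so $h^1(E_\ep)=0$.

Under this identification, $\nu_{E_\ep}$ sends $P=\sum p_{jl}\,v_j\otimes v_l\in\Sym^2V_{c+n}$ to the matrix
\[
P_\ep(z)=\sum p_{jl}\,\sigma_{v_j}(z)\sigma_{v_l}(z)^\top
=P(z,z)+\ep\sum_{i=1}^g\frac{\sym(A_iP(x_i,z))}{z-y_i}+O(\ep^2).
\]
Consider the linear maps
\[
P\longmapsto\big(P_\ep,\ \ep^{-1}\res_{y_1}P_\ep,\ \dots,\ \ep^{-1}\res_{y_g}P_\ep\big).
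\]
They take values in a fixed finite-dimensional space and extend regularly to $\ep=0$. For $\ep\neq0$ the kernel is $\ker\nu_{E_\ep}$. For $\ep=0$ the kernel is defined by
\[
P(z,z)=0\qquad\text{and}\qquad\sym(A_iP(x_i,y_i))=0\quad(1\leq i\leq g).
\]
The first equation says that $P(x,y)=(x-y)Q(x,y)$ with $Q\in\bigwedge^2V_c$, and the others then say that $\Phi(Q)=0$. By semicontinuity, $\dim\ker\nu_{E_\ep}\leq\dim\ker\Phi$ for small $\ep\neq0$. Fix such an $\ep$.

Since $H^2(C_0,\mathcal{E}nd(E_\ep))=0$, the bundle $E_\ep$ extends to a bundle $\mathcal E$ on a one-parameter smoothing $\pi\colon\mathcal C\to B$ of $C_0$. After shrinking $B$, the restriction of $\mathcal E$ to every fiber is nonspecial, so $\pi_*\mathcal E$ is locally free and commutes with base change. The same holds for $\pi_*((\Sym^2\mathcal E)(D))$, where $D$ is a relative effective divisor of large degree. The kernels of the multiplication maps are the fiberwise kernels of the map of vector bundles
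\[
\Sym^2\pi_*\mathcal E\longrightarrow\pi_*((\Sym^2\mathcal E)(D)),
\]
so their dimension is upper semicontinuous. The same argument applies to any family of nonspecial bundles on smooth curves. Hence a general pair $(C,E)$ satisfies $h^1(E)=0$ and
\[
\dim\ker\nu_E\leq\dim\ker\Phi=\max\bigg\{0,\binom c2-gT\bigg\}.
\]
Lemma~\ref{lem:count} gives the opposite inequality.
\end{proof}

\section{Row systems and loads}\label{sec:rows}
In this section we degenerate $\Phi$ twice more. Moving the points $x_i$ splits $\bigwedge^2V_c$ into rows. Moving the points $y_i$ and the matrices $A_i$ then separates the conditions imposed on different rows.

\subsection{Degeneration to a row system}

\begin{defn}\label{defn:rows}
A {\it row} of {\it height} $h\geq0$ is the span of $h$ consecutive vectors $v_l$. A {\it row system} is a finite sequence of rows $R_1,\dots,R_c$, and a {\it window} is a set $W$ of $n$ consecutive indices in $\{1,\dots,c\}$.

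Given $\vp=(\vp_j)\in\bigoplus_jR_j$, let $\vp_W(y)$ be the $n\times n$ matrix obtained by stacking the vectors $\vp_j(y)^\top$, $j\in W$. A {\it node} on $W$ is a linear map
\[
\bigoplus_jR_j\longrightarrow\Ss,\qquad\vp\longmapsto\sym(A\vp_W(y)),
\]
where $y\in\CC$ and $A$ is an $n\times n$ matrix. A collection of $g$ nodes {\it has maximal rank} if the resulting map to $\Ss^{\oplus g}$ does.
\end{defn}

\begin{defn}\label{defn:profile}
A {\it profile} of length $c$ is a permutation $(h_1,\dots,h_c)$ of $0,1,\dots,c-1$ that decreases up to the entry $0$ and increases after it. Its associated row system is
\[
R_j:=\mathrm{span}\{v_l: 1\leq l\leq c,\ h_l<h_j\}.
\]
\end{defn}

The indices $l$ with $h_l<h_j$ form an interval, so $R_j$ is indeed a row, of height $h_j$.

\begin{prop}\label{prop:horace}
If the row system of some profile of length $c$ carries $g$ nodes of maximal rank, then $(c,g)$ is good.
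\end{prop}

\begin{proof}
Set $h_0=h_{c+1}=c$ and $f(j):=(n+1)3^{h_j}$. Every $j\in\{1,\dots,c\}$ has a neighbor $j'$ with $f(j')\geq3f(j)$, so $f$ is strictly convex on $\{0,\dots,c+1\}$. For $s\neq0$, the formula
\[
\vp\longmapsto Q_s:=\sum_{j=1}^cs^{f(j)}(v_j\otimes\vp_j-\vp_j\otimes v_j)
\]
defines an isomorphism $\bigoplus_jR_j\to\bigwedge^2V_c$.

Fix a window $W=\{b+1,\dots,b+n\}$. Let $a$ be the integer $(f(b+n+1)-f(b))/(n+1)$, and let $F(j):=f(j)-aj$. Then $F$ is strictly convex and $F(b)=F(b+n+1)$, so
\begin{equation}\label{eq:convex}
F(j)<F(j')\qquad\text{for all }j\in W\text{ and }j'\notin W.
\end{equation}
Put $x(s):=s^{-na}$. If $j\equiv p\pmod n$ with $1\leq p\leq n$, then $v_j(x(s))=s^{ap-aj}\mathbf e_p$. Writing $\vp_j=\sum_l\vp_{jl}v_l$, we obtain
\[
s^{-ap}\,\mathbf e_p^\top Q_s(x(s),y)
=\sum_{j\equiv p}s^{F(j)}\vp_j(y)^\top-\sum_{l\equiv p}\ \sum_{j:\,h_j>h_l}s^{f(j)-al}\vp_{jl}\,v_j(y)^\top.
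\]
Let $j_p$ be the element of $W$ congruent to $p$. In the double sum we have $f(j)-al>F(l)\geq F(j_p)$. Together with \eqref{eq:convex}, this shows that $s^{F(j_p)}\vp_{j_p}(y)^\top$ is the only term with the smallest exponent. Hence there is a monomial matrix $D(s)$, independent of $\vp$, such that
\[
\lim_{s\to0}D(s)\,Q_s(x(s),y)=\vp_W(y).
\]

Now apply this to each of the given nodes $(W_i,y_i,A_i)$. The maps $\Phi$ defined by $x_i(s)$, $y_i$ and $A_iD_i(s)$, composed with $\vp\mapsto Q_s$, converge to the map defined by these nodes. So they have maximal rank for small $s\neq0$.
\end{proof}

\subsection{Loads}

\begin{defn}\label{defn:load}
Let $t\geq1$. A vector $\la\in\ZZ_{\geq0}^n$ with $\sum_j\la_j=tT$ is a {\it $t$-load} if the row system $V_{\la_1},\dots,V_{\la_n}$ carries $t$ nodes of maximal rank, that is, $t$ nodes defining an isomorphism $\bigoplus_jV_{\la_j}\to\Ss^{\oplus t}$.
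\end{defn}

Permuting the entries of a load gives a load, since a permutation matrix may be absorbed into each matrix $A$.

\begin{ex}\label{ex:perm}
Every permutation of $(1,\dots,n)$ is a $1$-load. Indeed, $V_1\oplus\dots\oplus V_n$ is the space of constant lower triangular matrices, which $\sym$ maps isomorphically onto $\Ss$.
\end{ex}

\begin{defn}\label{defn:loading}
A {\it loading} of a row system is a finite collection of loads, each indexed by a window. If it consists of a $t_1$-load, \dots, a $t_q$-load, its {\it size} is $t_1+\dots+t_q$. The {\it weight} $L_j$ of the $j$th row is the sum of all entries indexed by $j$. The {\it residual} of that row is its height minus $L_j$.
\end{defn}

\begin{prop}\label{prop:loading}
Suppose a row system has a loading of size $g$ whose residuals are all nonnegative or all nonpositive. Then it carries $g$ nodes of maximal rank.
\end{prop}

\begin{proof}
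Given $y\in\CC$ and a basis $\alpha_1,\dots,\alpha_n$ of $(\CC^n)^*$, define functionals $\ell_1,\ell_2,\dots$ on $\CC[z]^n$ by
\[
\ell_{kn+q}(\psi):=\alpha_q(\psi^{(k)}),\qquad\text{where }\psi=\sum_k\psi^{(k)}(z-y)^k.
\]

\begin{claim}\label{claim:limit}
Let $\la$ be a $t$-load. For any $y$ and any basis $\alpha$, the map
\[
(\CC[z]^n)^{\oplus n}\longrightarrow\CC^{tT},\qquad\vp\longmapsto\big(\ell_h(\vp_j)\big)_{1\leq j\leq n,\ 1\leq h\leq\la_j}
\]
is a limit of maps defined by $t$ nodes, followed by isomorphisms $\Ss^{\oplus t}\to\CC^{tT}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:limit}]
For an invertible matrix $B$ we have
\begin{equation}\label{eq:gauge}
\sym(AMB^\top)=B\,\sym(B^{-1}AM)\,B^\top.
\end{equation}
So a change of basis of $\CC^n$ takes nodes to nodes, up to automorphisms of $\Ss$. So does a translation in $z$. We may therefore assume that $y=0$ and that $\alpha$ is the standard basis, so that the $\ell_h$ are dual to the $v_h$.

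Let $N\colon(\CC[z]^n)^{\oplus n}\to\Ss^{\oplus t}$ be defined by $t$ nodes and be bijective on $U:=\bigoplus_jV_{\la_j}$. Then $\pi:=(N|_U)^{-1}\circ N$ is a projection onto $U$. Let $\theta_s$ be the automorphism of $(\CC[z]^n)^{\oplus n}$ that multiplies the vector $v_h$ in the $j$th summand by $s^{h-\la_j}$. In terms of matrices,
\[
(\theta_s\vp)(z)=\mathrm{diag}(s^{-\la_1},\dots,s^{-\la_n})\ \vp(s^nz)\ \mathrm{diag}(s,s^2,\dots,s^n).
\]
By \eqref{eq:gauge}, the map $\theta_s^{-1}\pi\theta_s$ is defined by $t$ nodes, followed by an isomorphism $\Ss^{\oplus t}\to U$. It is the identity on $U$. The exponents of $\theta_s$ are nonpositive on $U$ and positive on all other basis vectors, so $\theta_s^{-1}\pi\theta_s$ sends the latter to zero in the limit $s\to0$. The limit is thus the map in the claim.
\end{proof}

We apply the claim to each load, using distinct nonzero points $y$ for distinct loads. By semicontinuity, it suffices to choose the bases $\alpha$ so that the limit map has maximal rank. The limit map is a direct sum of maps $R_j\to\CC^{L_j}$.

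Identify $\CC[z]^n$ with $\CC[\zeta]$ by $v_l\mapsto\zeta^{l-1}$, so that $z$ acts as $\zeta^n$. Let $\zeta_1,\dots,\zeta_n$ be the $n$th roots of $y$, and set $\alpha_q(\mathbf e_p):=\zeta_q^{p-1}$. For $0\leq q<n$, the functionals $\ell_1,\dots,\ell_{kn+q}$ then vanish on a polynomial exactly when it is divisible by
\[
(\zeta^n-y)^k(\zeta-\zeta_1)\cdots(\zeta-\zeta_q).
\]
So the kernel of $R_j\to\CC^{L_j}$ consists of the multiples in $R_j$ of a polynomial of degree $L_j$ that is prime to $\zeta$. A row of height $h$ is a power of $\zeta$ times the space of polynomials of degree less than $h$. Hence this kernel has dimension $\max\{0,h-L_j\}$. By our hypothesis on the residuals, the maps $R_j\to\CC^{L_j}$ are all surjective or all injective.
\end{proof}

\begin{cor}\label{cor:sum}
The sum of a $t$-load $\la$ and a $t'$-load $\la'$ is a $(t+t')$-load.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:loading} to the rows $V_{\la_j+\la'_j}$.
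\end{proof}

\subsection{A numerical criterion for loads}
The {\it spread} of a vector is the difference between its largest and smallest entries. The goal of this subsection is the following result.

\begin{thm}\label{thm:loads}
Let $t\geq2$, and let $\la\in\ZZ^n$ have sum $tT$. Then $\la$ is a $t$-load in each of the following cases:
\begin{enumerate}
\item[(a)] the spread of $\la$ is at most $n$;
\item[(b)] the spread of $\la$ is at most $(t-1)n/2$.
\end{enumerate}
\end{thm}

So far we know that sums of permutations are loads. The next lemma produces new loads from these. It is an explicit form of the deformation of $\cO(1)\oplus\cO(-1)$ to the trivial bundle on $\PP^1$.

\begin{lem}\label{lem:transfer}
Let $\la$ be a $t$-load with entries $a$ and $b$ such that $a\geq b+n$. Replacing these entries by $a-n$ and $b+n$ gives a $t$-load $\la'$.
\end{lem}

\begin{proof}
Let $N$ be the map defined by nodes $(y_i,A_i)$ that is bijective on $\bigoplus_jV_{\la_j}$. The maps $\iota_s$ and $G$ below act on the two summands in question, and are the identity on the others.

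Write $\partial\vp:=(\vp-\vp(0))/z$, and define $\iota_s(\vp,\psi):=(\vp,\psi+s\,\partial\vp)$ for $(\vp,\psi)\in V_a\oplus V_b$. Since $\iota_0$ is the inclusion, we may fix $s\neq0$ such that $N\circ\iota_s$ is bijective. Let $G(z)$ be the polynomial matrix acting by $(\vp,\chi)\mapsto(\chi,z\chi-s\vp)$. Its determinant is $s$. Since $b\leq a-n$, we have
\[
G\,\iota_s(\vp,\psi)=\big(\psi+s\,\partial\vp,\ z\psi-s\,\vp(0)\big)\in V_{a-n}\oplus V_{b+n}.
\]
Let $N'$ be the map defined by the nodes $(y_i,A_iG(y_i)^{-1})$. Then $N'\circ G\circ\iota_s=N\circ\iota_s$. So $N'$ is surjective on $\bigoplus_jV_{\la'_j}$, which has dimension $tT$.
\end{proof}

We will use Hall's theorem \cite{Ha} in the following form: {\it if $b_1,\dots,b_n\in\ZZ/n\ZZ$ have sum zero, then there are permutations $\sigma,\tau$ of $\{1,\dots,n\}$ with $b_j\equiv\sigma(j)+\tau(j)$ for all $j$.} Hall states this with a difference in place of the sum, which is equivalent.

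\begin{proof}[Proof of Theorem~\ref{thm:loads}]
(a) The integers $\la_j-(t-2)j$ have sum $2T=n(n+1)$. By Hall's theorem, there are permutations $\sigma,\tau$ such that
\[
\kappa_j:=\sigma(j)+\tau(j)+(t-2)j\equiv\la_j\pmod n\qquad\text{for all }j.
\]
By Example~\ref{ex:perm} and Corollary~\ref{cor:sum}, $\kappa$ is a $t$-load.

Among all $t$-loads $\kappa$ congruent to $\la$ modulo $n$, choose one minimizing $\sum_j|\kappa_j-\la_j|$. Suppose $\kappa\neq\la$. Both vectors have the same sum, so there are indices with $\kappa_j\geq\la_j+n$ and $\kappa_l\leq\la_l-n$. Then
\[
\kappa_j-\kappa_l\geq2n-(\la_l-\la_j)\geq n.
\]
Lemma~\ref{lem:transfer} lets us subtract $n$ from $\kappa_j$ and add $n$ to $\kappa_l$, which contradicts minimality. Hence $\la=\kappa$.

\medskip
(b) Let $\Pi\subset\mathbb R^n$ be the polytope defined by
\[
\sum_{j=1}^nx_j=0,\qquad\sum_{j\in J}x_j\leq\tfrac12|J|(n-|J|)\quad\text{for all }J\subset\{1,\dots,n\}.
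\]
It contains every permutation of $\rho:=\frac12(n-1,n-3,\dots,1-n)$.

\begin{claim}\label{claim:rho}
If $u\geq2$ and $x\in u\Pi$ is weakly decreasing, then $x-\rho\in(u-1)\Pi$.
\end{claim}

For $u=2$ this is the type $A$ case of an observation in \cite{CKM}.

\begin{proof}[Proof of Claim~\ref{claim:rho}]
Put $S(k):=x_1+\dots+x_k$. The weakly decreasing points of $u\Pi$ form a polytope in the $(n-1)$-dimensional space $S(n)=0$. It is cut out by two inequalities for each $1\leq k\leq n-1$:
\[
S(k-1)+S(k+1)\leq2S(k),\qquad S(k)\leq\tfrac u2k(n-k).
\]
By convexity, we may assume that $x$ is a vertex. Since $k(n-k)$ is strictly concave, the two inequalities with the same $k$ cannot both be equalities. At least $n-1$ equalities hold at a vertex, so exactly one holds for each $k$.

Thus $\{1,\dots,n\}$ is divided into intervals, on each of which $x$ is constant and has the same sum as $u\rho$. Let $\rho'$ be obtained from $\rho$ by reversing each interval. Then $x=\frac u2(\rho+\rho')$, and
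\[
x-\rho=\big(\tfrac u2-1\big)\rho+\tfrac u2\rho'\in(u-1)\Pi.\qedhere
\]
\end{proof}

Let $\la^\circ$ be obtained from $\la$ by subtracting its mean from each entry. For every $J$,
\[
\sum_{j\in J}\la^\circ_j=\frac1n\sum_{j\in J,\ l\notin J}(\la_j-\la_l).
\]
So the hypothesis in (b) implies $\la^\circ\in(t-1)\Pi$. We show by induction on $t$ that this condition makes $\la$ a $t$-load. If $t=2$, then $|\la_j^\circ|\leq(n-1)/2$ for all $j$, and (a) applies. If $t\geq3$, we may assume that $\la$ is weakly decreasing. By Claim~\ref{claim:rho} and induction, $\la-(n,n-1,\dots,1)$ is a $(t-1)$-load. We conclude by Corollary~\ref{cor:sum}.
\end{proof}

\section{Combinatorics of loadings}\label{sec:comb}
In this section we solve the interpolation problem of Definition~\ref{defn:good}.

\begin{thm}\label{thm:good}
If $c\equiv1\pmod n$ or $c\geq6n+5$, then $(c,g)$ is good for every $g$.
\end{thm}

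The heights of a profile of length $c$ add up to $\binom c2$, and the weights of a loading of size $g$ add up to $gT$. By Propositions~\ref{prop:horace} and \ref{prop:loading} and Remark~\ref{rem:monotone}, it suffices to find a profile of length $c$ with
\begin{equation}\label{eq:goal}
\begin{split}
&\text{a loading of size }\big\lfloor\tbinom c2/T\big\rfloor\text{ whose residuals are all nonnegative, and}\\
&\text{a loading of size }\big\lceil\tbinom c2/T\big\rceil\text{ whose residuals are all nonpositive.}
\end{split}
\end{equation}
When $n=1$, a $1$-load puts weight one on a single row, and \eqref{eq:goal} is clear. For the remainder of the section we assume $n\geq2$.

\subsection{Filling consecutive layers}
A {\it layer} is a window whose rows are numbered $p=1,\dots,n$ consecutively, starting from either end. We will fill layers one after another, using a single node to pass the remainder modulo $T$ from each layer to the next.

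\begin{const}\label{const:split}
Every integer $1\leq e\leq T$ can be written as $e=a+\sum_{b<p\leq n}p$ with $1\leq a\leq b\leq n$. Set
\[
O_e(p):=\begin{cases}0&p<b,\\ a&p=b,\\ p&p>b,\end{cases}
\qquad\qquad
I_e(p):=\begin{cases}p&p<a,\\ p+1&a\leq p<b,\\ 0&p\geq b.\end{cases}
\]
Then $O_e$ has sum $e$ and $I_e$ has sum $T-e$, and their nonzero entries together form a permutation of $1,\dots,n$. Note that $I_T=0$.

Suppose we are given two adjacent layers, numbered in the same direction. Put $O_e$ on the first and $I_e$ on the second. The nonzero entries occupy rows $b,\dots,n$ of the first layer and rows $1,\dots,b-1$ of the second, which form a window. We call the resulting $1$-load the {\it split load} of type $e$.
\end{const}

\begin{lem}\label{lem:layers}
Let $h\geq n$ and $q\geq1$. There are integers $e_0=T$ and $e_1,\dots,e_q\in\{1,\dots,T\}$ such that, for every $1\leq i\leq q$, the vector
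\[
\la^i_p:=h+(i-1)n+p-I_{e_{i-1}}(p)-O_{e_i}(p),\qquad1\leq p\leq n,
\]
is a load.
\end{lem}

\begin{proof}
Given $e_{i-1}$, put $M_i:=n(h+(i-1)n)+e_{i-1}$, and choose $e_i\equiv M_i\pmod T$. The sum of $\la^i$ is $M_i-e_i=tT$ for some integer $t$. We have $M_1\geq n^2+T>2T$, and $M_i>2n^2\geq2T$ for $i\geq2$. Hence $t\geq2$. By Theorem~\ref{thm:loads}(a), it remains to show that
\[
\delta(p):=p-I_{e_{i-1}}(p)-O_{e_i}(p)
\]
has spread at most $n$. Let $b'$ and $b$ be the indices attached to $e_{i-1}$ and $e_i$ in Construction~\ref{const:split}. Note that $p-I_{e_{i-1}}(p)\in\{-1,0\}$ for $p<b'$.

Suppose $b<b'$. For $p<b'$ we have $0\leq O_{e_i}(p)\leq p\leq n-1$, so $-n\leq\delta(p)\leq0$. For $p\geq b'$ we have $\delta(p)=0$.

Suppose $b\geq b'$. For $p<b'$ we have $\delta(p)\in\{-1,0\}$. For $p\geq b'$ we have $\delta(p)=p-O_{e_i}(p)$, which lies between $0$ and $n-1$. In both cases the spread is at most $n$.
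\end{proof}

Consider $q$ consecutive layers whose rows have heights $h+1,h+2,\dots,h+qn$, in this order. Put $\la^i$ on the $i$th layer, and for $i<q$ put the split load of type $e_i$ on the $i$th and $(i+1)$st layers. We call this the {\it standard loading}. Its residuals vanish on the first $q-1$ layers and equal $O_{e_q}$ on the last.

\subsection{The case $c\equiv1\pmod n$}
Write $c=rn+1$, and take the increasing profile $(0,1,\dots,rn)$. If $r=0$ there is nothing to prove. Otherwise, fill the rows of heights $1,\dots,n$ with the $1$-load $(1,\dots,n)$. This settles the case $r=1$.

If $r\geq2$, put the standard loading on the remaining $r-1$ layers. The only nonzero residuals are then those of a vector $O_e$ on the last layer, with $1\leq e\leq T$. The vector $O_e+I_e$ is a permutation of $(1,\dots,n)$, and adding this $1$-load to the last layer makes all residuals nonpositive. If $e=T$, it makes them all zero. If $e<T$, the loadings before and after this addition are those required in \eqref{eq:goal}. This proves the first case of Theorem~\ref{thm:good}.

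\begin{ex}
Say $n=2$ and $c=5$. The $1$-load $(1,2)$ and the $2$-load $(3,3)$ put weights $1,2,3,3$ on the rows of heights $1,2,3,4$. By Theorem~\ref{thm:smoothing}, a general surface scroll of genus $3$ and degree $11$ in $\PP^6$ lies on exactly one quadric.
\end{ex}

\subsection{The general case}
Now let $c\geq6n+5$, and write $m:=c-1=rn+k$ with $1\leq k\leq n-1$. There are $k$ more rows of positive height than the layers can accommodate. We will choose a profile in which $k$ rows of small height lie next to a layer of large height. Three nodes suffice to fill these $k$ rows, and the neighboring layer can absorb their remaining conditions.

Set $H:=m-2n$, so that $H\geq4(n+1)$. We will choose below a partition of $\{H+1,\dots,H+2n\}$ into sets
\[
X=\{X_1<\dots<X_n\}\qquad\text{and}\qquad Y=\{Y_1<\dots<Y_n\}.
\]
Reading outwards from the entry $0$, the two arms of our profile are
\[
\begin{array}{ll}
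\text{left:}&1,\dots,n,\quad n+k+1,\dots,H,\quad X_1,\dots,X_n;\\[2pt]
\text{right:}&n+1,\dots,n+k,\quad Y_1,\dots,Y_n.
\end{array}
\]

\medskip
\textbf{The left arm.} Fill the rows of heights $1,\dots,n$ with a $1$-load. The rows of heights $n+k+1,\dots,H$ form $r-3\geq1$ layers, on which we put the standard loading. It leaves a residual $O_e$ on the last of these layers. We remove this residual with the split load of type $e$, which puts $I_e$ on the layer $X$.

The integer $e$ does not depend on the choice of $X$. Let $0\leq\eta<T$ be such that $T$ divides $nH+e+\eta$. Write $\eta=un+w$ with $0\leq w<n$, and note that $0\leq u\leq n-1$. Define
\[
Y_p:=\begin{cases}H+n-u+p-1&p\leq w,\\ H+n-u+p&p>w,\end{cases}
\]
and let $X$ be the complement of $Y$. Then
\[
\sum_pY_p=n(H+n)+T-\eta\qquad\text{and}\qquad\sum_pX_p=nH+T+\eta.
\]
The residuals on the layer $X$ are $X_p-I_e(p)$. Their sum is $nH+e+\eta=tT$, and $t>8$ because $nH\geq8T$. Since $H+p\leq X_p\leq H+2n$ and $0\leq I_e(p)\leq p+1$, their spread is at most $2n+1\leq3n$. By Theorem~\ref{thm:loads}(b) they form a load. After adding it, all residuals on the left arm are zero.

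\medskip
\textbf{The right arm.} Number its rows $p=1,\dots,n+k$ outwards. We use three $1$-loads, whose entries on the $p$th row are
\[
p\quad(1\leq p\leq n),\qquad n+1-p\quad(1\leq p\leq n),\qquad p-1\quad(2\leq p\leq n+1).
\]
Together they put weight $n+p$ on the $p$th row for $p\leq n$, and weight $n$ on the $(n+1)$st row. So they fill the first $k$ rows exactly.

Let $\la$ be the vector of residuals on the layer $Y$. These are now the only nonzero residuals in the row system. The row of height $Y_p$ has weight at most $n+k+p$, so
\[
H-u-k-1\leq\la_p\leq H+2n-u.
\]
Thus $\la$ has spread at most $2n+k+1\leq3n$. The three loads put total weight less than $3T-n$ on the layer $Y$, so
\[
\sum_p\la_p>n(H+n)+T-\eta-(3T-n)>n(H+n+1)-3T\geq7T.
\]

Repeatedly subtract $1$ from a largest entry of $\la$, stopping as soon as the sum is divisible by $T$. This gives a vector $\la^-\leq\la$. Similarly, adding $1$ to a smallest entry gives a vector $\la^+\geq\la$. Both have spread at most $3n$, and each has sum $tT$ for some $t\geq7$. By Theorem~\ref{thm:loads}(b), both are loads. Putting $\la^-$ or $\la^+$ on the layer $Y$ gives the two loadings in \eqref{eq:goal}. This completes the proof of Theorem~\ref{thm:good}.\qed

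\begin{ex}
Say $n=2$ and $c=18$, so that $k=1$ and $H=13$. On the left arm, the five standard layers carry loads of sizes $2,4,4,6,8$, and the split loads have types $3,1,3,3,1$. Hence $\eta=0$, $X=\{14,15\}$ and $Y=\{16,17\}$. The residuals on each of $X$ and $Y$ form the $9$-load $(12,15)$. The total size is
\[
1+24+5+9+3+9=51=\tbinom{18}2/3.
\]
So $\nu_E$ is an isomorphism for a general bundle of rank $2$ and degree $120$ on a general curve of genus $51$.
\end{ex}

\section{Maximal rank and projective normality}\label{sec:main}
We can now prove the results described in the introduction.

\begin{thm}\label{thm:main}
Let $C$ be a general curve of genus $g\geq2$, and let $E$ be a general stable bundle on $C$ of rank $n\geq1$ and degree $ng+c$, with $c\geq1$.
\begin{enumerate}
\item If $g\geq46$, then $\nu_E$ has maximal rank; that is,
\[
\dim\ker\nu_E=\max\bigg\{0,\binom c2-g\binom{n+1}2\bigg\}.
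\]
\item For arbitrary $g$, the same holds whenever $c\geq6n+5$ or $c\equiv1\pmod n$. For fixed $g$ and $n$, it fails for at most $n-1$ values of $c$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:smoothing}, it suffices to show that $(c,g)$ is good. The first statement in (2) is then Theorem~\ref{thm:good}.

For the second statement, let $r\geq0$ be the largest integer with $\binom{rn+1}2\leq gT$. The general $\Phi$ is injective for $c=rn+1$ and surjective for $c=(r+1)n+1$. By Remark~\ref{rem:monotone}, only the $n-1$ values in between can fail to be good.

For (1), we may assume that $n\geq2$ and $c<6n+5$. Since $n\geq2$,
\[
\binom{6n+5}2=18n^2+27n+10\leq23n(n+1)=46T\leq gT.
\]
So the general $\Phi$ is injective for $(6n+5,g)$, and hence for $(c,g)$.
\end{proof}

\begin{rem}
In degree at most $ng$, the map $\nu_E$ is injective for general $E$. Indeed, take a direct sum of general line bundles of degree at most $g$ whose degrees differ by at most one. It has $h^0=\max\{0,\chi\}$, and each summand has at most one section, so its multiplication map is injective. Thus for $g\geq46$, maximal rank holds in every degree.
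\end{rem}

\begin{cor}\label{cor:normal}
Let $C$ be a general curve of genus $g\geq46$, and let $E$ be a general stable bundle of rank $n$ and degree $ng+c$. Then $\cO_{\PP(E)}(1)$ embeds $\PP(E)$ as a projectively normal scroll if and only if
\[
c>0\qquad\text{and}\qquad c(c-1)\geq gn(n+1).
\]
\end{cor}

\begin{proof}
If $c\leq0$, then $h^0(E)\leq n=\dim\PP(E)$, so there is no embedding. If $c>0$, Theorem~\ref{thm:main} and Lemma~\ref{lem:count} show that $\nu_E$ is surjective exactly when the inequality holds. This proves necessity.

Conversely, suppose that $\nu_E$ is surjective. Write $\Sigma=\PP(E)$ and $L=\cO_\Sigma(1)$. The line bundle $L$ is ample, because $E$ is stable of positive degree \cite{Har}. The bundle $\Sym^2E$ is semistable of slope greater than $2g$, so $L^2$ is globally generated. Since $\nu_E$ is surjective, $L$ is globally generated as well.

We have $H^1(\Sigma,L)=H^1(C,E)=0$ and $H^2(\Sigma,\cO_\Sigma)=0$. For $3\leq i\leq n$, the line bundle $L^{2-i}$ has no cohomology on the fibers of $\Sigma\to C$, so $H^i(\Sigma,L^{2-i})=0$. Thus $\cO_\Sigma$ is $2$-regular with respect to $L$. By Mumford's theorem \cite[Theorem 1.8.5]{Laz}, the map
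\[
H^0(L)\otimes H^0(L^j)\longrightarrow H^0(L^{j+1})
\]
is surjective for every $j\geq2$. It is surjective for $j=1$ by assumption. So the section ring of the ample line bundle $L$ is generated in degree one, which means that $L$ defines a projectively normal embedding.
\end{proof}

\section{A pathology in genus two}\label{sec:pathology}
We end by showing that Theorem~\ref{thm:main}(1) fails in genus two in every rank $n\geq2$. The smallest instance is the surface scroll of degree $8$ in $\PP^5$, whose failure to be projectively normal is known; see \cite{ABB}.

\begin{ex}
Let $C$ have genus two, and let $E$ be a general stable bundle of rank $n\geq2$ and degree $2n+c$, where
\[
n+2\leq c<\tfrac32(n+1).
\]
Let $\omega_1,\omega_2$ be a basis of $H^0(K_C)$, and let $U:=H^0(E\otimes K_C^{-1})$. By Riemann--Roch, $\dim U\geq c-n\geq2$. The bundle $E\otimes K_C^{-2}$ is stable of rank at least two and degree $c-2n\leq0$, so it has no sections. By the base point free pencil trick, $H^0(K_C)\otimes U\to H^0(E)$ is injective. Hence
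\[
\sigma\wedge\tau\longmapsto(\omega_1\sigma)\cdot(\omega_2\tau)-(\omega_1\tau)\cdot(\omega_2\sigma)
\]
embeds $\bigwedge^2U$ in $\ker\nu_E$. Since $cn<3T$, we obtain
\[
\dim\ker\nu_E\geq\binom{c-n}2=\binom c2-cn+T>\binom c2-2T.
\]
The kernel is also nonzero, so $\nu_E$ is neither injective nor surjective. This gives $\lfloor n/2\rfloor$ exceptional degrees in rank $n$. We do not know whether there are exceptions in any genus $3\leq g\leq45$.
\end{ex}

\end{document}
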